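\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introreg}{Theorem~\ref{thm:reg}}
\newtheorem*{intropd}{Theorem~\ref{thm:pd}}
\newtheorem*{introlin}{Theorem~\ref{thm:linear}}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Schur}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\depth}{depth}
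\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title[Powers of cover ideals of rook graphs]{Linear quotients and homological invariants of powers of cover ideals of rook graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $m\leq n$, let $J_{m,n}$ be the cover ideal of the $m\times n$ rook graph, whose generators correspond to the injective maps $[m]\to[n]$. We prove that $J_{m,n}^q$ has linear quotients if and only if it has a linear resolution, and that this happens exactly when $q(n-m)\geq m-1$. This solves a problem of Ghosh and Selvaraja. In characteristic zero, we locate all nonzero graded Betti numbers of all powers of $J_{m,n}$ and obtain closed formulas for the Castelnuovo-Mumford regularity and the projective dimension. For a large range of the parameters, these formulas hold over every field.
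\end{abstract}

\maketitle

\section{Introduction}
Alexander duality translates the topology of a simplicial complex into the syzygies of a squarefree monomial ideal. Under this translation, Cohen-Macaulay complexes become ideals with a linear resolution \cite{ER}, and pure shellable complexes become equigenerated ideals with linear quotients \cite[Section 8.2]{HH}. Much less is understood about the powers of the dual ideal. They may lose these properties, and they may also acquire them. This article determines what happens for the chessboard complexes.

Let $m\leq n$ be positive integers with $n\geq 2$, and let $S$ be the polynomial ring over a field $\KK$ in the variables $x_{ij}$, where $i\in[m]$ and $j\in[n]$. The faces of the \emph{chessboard complex} $\Delta_{m,n}$ are the placements of non-attacking rooks on an $m\times n$ board. Its facets are the graphs of the injective maps $\phi:[m]\to[n]$. Hence the Stanley-Reisner ideal $J_{m,n}$ of its Alexander dual is generated by the monomials
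\[ u_\phi:=\prod_{i=1}^m\ \prod_{j\neq\phi(i)}x_{ij}. \]
Equivalently, $J_{m,n}$ is the cover ideal of the rook graph, in which two squares of the board are adjacent if they share a row or a column.

The ideal $J_{m,n}$ itself is well understood. By Garst \cite{Garst} and Ziegler \cite{Ziegler}, it has a linear resolution, and even linear quotients, precisely when $n\geq 2m-1$. The connectivity and the rational homology of $\Delta_{m,n}$ were studied in \cite{BLVZ} and \cite{FH}, respectively. Recently, Ghosh and Selvaraja \cite{GS} classified the symbolic powers of $J_{m,n}$ that have linear quotients and computed their regularity. For ordinary powers, they proved that $J_{2,n}^q$ has linear quotients for all $n\geq 3$ and all $q$, and that $J_{m,m}^2$ has no linear resolution. They also found by computer that $J_{3,4}^2$ has linear quotients, while $J_{4,5}^2$ has regularity $33$ and is generated in degree $32$. They posed the classification of the ordinary powers with linear quotients as an open problem.

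We solve this problem. The answer, as well as the other results, is expressed through the numbers
\[ s:=q(n-m)\qquad\text{and}\qquad D:=qm(n-1), \]
the second of which is the degree of the generators of $J_{m,n}^q$.

Section~\ref{sect:aux} provides the two tools that we need. The first is an explicit weight function on the generators of $J_{m,n}^q$, which yields linear quotients as soon as $s\geq m-1$ (Lemma~\ref{lem:exchange}). The second is a description of the Betti numbers of $J_{m,n}^q$ by those of a rank one module over the Segre ring (Proposition~\ref{prop:reduction}). The syzygies of these modules, and their relation to chessboard complexes, were investigated by Reiner and Roberts \cite{RR}.

In Section~\ref{sect:inv}, we find the shape of the Betti table of $J_{m,n}^q$ in characteristic zero (Theorem~\ref{thm:table}) and derive the following two results. Here $\kappa$ denotes the largest integer $k$ with
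\[ 0\leq k\leq\max\{0,m-1-s\}\qquad\text{and}\qquad k(k+s+1)\leq qm. \]

\begin{introreg}
Over every field,
\[ D+\kappa\leq\reg J_{m,n}^q\leq D+\max\{0,m-1-s\}. \]
If $\chr\KK=0$ or $q(n-m+1)\geq m-1$, then $\reg J_{m,n}^q=D+\kappa$.
\end{introreg}

\begin{intropd}
Let $p=\min\{q,n-1\}$.
\begin{enumerate}
\item[{\em(a)}] If $m<n$, then $\pdim J_{m,n}^q=pm$.
\item[{\em(b)}] If $m=n$, and if $\chr\KK=0$ or $q\geq m-1$, then $\pdim J_{m,n}^q=pm-k_0$, where $k_0$ is the least $k\in\NN$ with $k(2m-1-k)\geq pm$.
\end{enumerate}
\end{intropd}

Section~\ref{sect:linear} contains the classification, which does not depend on the field.

\begin{introlin}
For every $q\geq 1$, the following conditions are equivalent:
\begin{enumerate}
\item[{\em(a)}] $J_{m,n}^q$ has linear quotients.
\item[{\em(b)}] $J_{m,n}^q$ has a linear resolution.
\item[{\em(c)}] $\beta_{i,D+i+1}(J_{m,n}^q)=0$ for all $i\leq m-1$.
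\item[{\em(d)}] $q(n-m)\geq m-1$.
\end{enumerate}
\end{introlin}

In positive characteristic and for small $q$, we do not determine the regularity exactly. There it really depends on the field, as we explain in Section~\ref{sect:problems}.

\section{Notations and conventions}

\subsection{Matrices and multiple chessboard complexes}
We write $\NN=\{0,1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. Vectors and matrices are compared entrywise, $|\cdot|$ is the sum of all entries, and $\one$ is the vector or matrix, of the size required by the context, whose entries are all $1$. The matrix units are denoted by $e_{ij}$. For $A=(a_{ij})\in\NN^{m\times n}$, let $\row(A)\in\NN^m$ and $\col(A)\in\NN^n$ be the vectors of row sums and column sums, and let $x^A=\prod_{i,j}x_{ij}^{a_{ij}}$. Subsets of $[m]\times[n]$ are identified with $0/1$-matrices.

Whenever $r\in\NN^m$ and $c\in\NN^n$ satisfy $|r|=|c|$, there is a matrix $A\in\NN^{m\times n}$ with $\row(A)=r$ and $\col(A)=c$. For arbitrary $r\in\NN^m$ and $c\in\NN^n$, we put
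\begin{align*}
\Ac(r,c)&:=\{A\in\NN^{m\times n} : \row(A)=r,\ \col(A)\leq c\},\\
\Delta(r,c)&:=\{\tau\subseteq[m]\times[n] : \row(\tau)\leq r,\ \col(\tau)\leq c\}.
\end{align*}
The simplicial complex $\Delta(r,c)$ has dimension at most $|r|-1$. It is known as a \emph{multiple chessboard complex}, see \cite{KRW,JVZ}. In particular, $\Delta_{m,n}=\Delta(\one,\one)$.

From now on, $m$, $n$ and $q\geq 1$ are fixed, $J:=J_{m,n}$, and $s$ and $D$ are as in the introduction. Note that $qm+s=qn$.

\subsection{Free resolutions}
For a monomial ideal $I\subseteq S$, let $G(I)$ be its set of minimal monomial generators, and let $\beta_{i,j}(I)$ and $\beta_{i,b}(I)$, with $b\in\NN^{m\times n}$, be its graded and multigraded Betti numbers. Then $\reg I$ and $\pdim I$ are the largest values of $j-i$ and of $i$, respectively, with $\beta_{i,j}(I)\neq0$. We use the formula
\begin{equation}\label{eq:koszul}
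\beta_{i,b}(I)=\dim_\KK\widetilde H_{i-1}(K^b(I);\KK),
\end{equation}
where $K^b(I)$ is the complex of all $0/1$-matrices $\tau\leq b$ with $x^{b-\tau}\in I$, see \cite[Theorem 1.34]{MS}. This number vanishes unless $x^b$ divides the least common multiple of $G(I)$.

Suppose that $I$ is generated in one degree. It has a \emph{linear resolution} if $\reg I$ equals this degree. It has \emph{linear quotients} if $G(I)$ can be listed as $v_1,\dots,v_N$ in such a way that every ideal $(v_1,\dots,v_{h-1}):v_h$ is generated by variables. The second property implies the first \cite[Proposition 8.2.1]{HH}.

\subsection{Schur functors}\label{sect:schur}
We denote the conjugate of a partition $\lambda$ by $\lambda'$ and the associated Schur functor by $\Schur_\lambda$. Let $E$ be a vector space of dimension $m\geq2$, and let $\PP\cong\PP^{m-1}$ be the space of its one-dimensional quotients, with tautological sequence
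\[ 0\to\Rc\to E\otimes\Oc\to\Oc(1)\to0. \]
In characteristic zero, we need three classical facts, for which we refer to \cite[Chapters 2 and 4]{Weyman} and \cite[Chapter 7]{Stanley}.
\begin{itemize}
\item \emph{Cauchy's formula.} For vector bundles $U$ and $V$, one has $\bigwedge^t(U\otimes V)\cong\bigoplus_{|\lambda|=t}\Schur_\lambda U\otimes\Schur_{\lambda'}V$.
\item \emph{Bott's theorem.} Let $\lambda=(\lambda_1,\dots,\lambda_{m-1})$ be a partition, $a\in\ZZ$ and $0\leq j\leq m-1$. Consider
\[ \mu=(\lambda_1-1,\dots,\lambda_j-1,\ a+j,\ \lambda_{j+1},\dots,\lambda_{m-1}). \]
Then $H^j(\PP,\Schur_\lambda\Rc\otimes\Oc(a))$ is $\Schur_\mu E$ if $\mu$ is weakly decreasing, and it is zero otherwise.
\item \emph{Weights.} The multiplicity of the weight $r$ in $\Schur_\mu E$ is the Kostka number $K_{\mu,r}$. It is positive if and only if $|\mu|=|r|$ and $\mu$ dominates the decreasing rearrangement of $r$.
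\end{itemize}

\section{Auxiliary results}\label{sect:aux}

\subsection{The generators of the powers}

\begin{lemma}\label{lem:generators}
One has $G(J^q)=\{x^{q\one-A} : A\in\Ac(q\one,q\one)\}$.
\end{lemma}
\begin{proof}
We have $u_\phi=x^{\one-P_\phi}$, where $P_\phi$ is the $0/1$-matrix of the graph of $\phi$. So we must show that $\Ac(q\one,q\one)$ is the set of sums of $q$ matrices $P_\phi$. Every such sum lies in $\Ac(q\one,q\one)$. Conversely, let $A\in\Ac(q\one,q\one)$. Since $|q\one-\col(A)|=q(n-m)$, we can append $n-m$ rows to $A$ and obtain a matrix in $\NN^{n\times n}$ all of whose row and column sums equal $q$. By K\H{o}nig's theorem, this matrix is a sum of $q$ permutation matrices. Their first $m$ rows give the required decomposition of $A$.
\end{proof}

\subsection{An exchange lemma}
Let $r\in\NN^m$ and $c\in\NN^n$ satisfy $|c|-|r|=s$. For $A\in\Ac(r,c)$, the vector $c-\col(A)$ of unused column capacities has sum $s$. Let
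\[ t_1(A)\leq t_2(A)\leq\dots\leq t_s(A) \]
be the list in which each $j\in[n]$ occurs $c_j-\col(A)_j$ times. We define the \emph{weight} of $A$ by
\[ w(A):=\sum_{i,j}(2i-1)\,j\,a_{ij}+\sum_{k=1}^{s}2k\,t_k(A). \]
The idea is to let the $k$th unit of unused capacity separate row $k$ from row $k+1$. This requires $m-1$ such units.

\begin{lemma}\label{lem:exchange}
Assume that $s\geq m-1$. Let $A=(a_{ij})$ and $A'=(a'_{ij})$ be distinct elements of $\Ac(r,c)$ with $w(A')\geq w(A)$. Then there are $i\in[m]$ and $j,l\in[n]$ such that $a_{ij}>a'_{ij}$, the matrix $A'':=A-e_{ij}+e_{il}$ belongs to $\Ac(r,c)$, and $w(A'')>w(A)$.
\end{lemma}
\begin{proof}
Let $B$ be the entrywise minimum of $A$ and $A'$. Subtracting $B$ is a bijection from $\{X\in\Ac(r,c):X\geq B\}$ onto $\Ac(r-\row(B),c-\col(B))$. It does not change the numbers $t_k(X)$, so it changes $w$ by a constant. We may therefore assume that $B=0$. Then every entry $a_{ij}>0$ satisfies $a_{ij}>a'_{ij}$.

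Take $r_i$ \emph{tokens} of mass $2i-1$ for each $i\in[m]$, and one \emph{blank} of mass $2k$ for each $k\in[s]$. These are $|c|$ pieces in total. An \emph{arrangement} distributes the pieces over the columns so that column $j$ receives $c_j$ of them. Its \emph{value} is the sum, over all pieces, of the mass times the index of the column. Exchanging a piece of mass $\alpha$ in column $j$ with a piece of mass $\alpha'$ in column $j'$ adds
\begin{equation}\label{eq:swap}
(\alpha'-\alpha)(j-j')
\end{equation}
to the value. Call an arrangement \emph{sorted} if no exchange increases its value, that is, if no piece lies strictly to the right of a heavier one.

Every arrangement induces a matrix in $\Ac(r,c)$, whose $(i,j)$-entry counts the tokens of mass $2i-1$ in column $j$. By \eqref{eq:swap}, among the arrangements that induce a given $X$, the value is largest when the blank of mass $2k$ lies in column $t_k(X)$ for each $k$. This largest value is $w(X)$. In a sorted arrangement, column $1$ holds the $c_1$ lightest pieces, column $2$ holds the next $c_2$, and so on. Hence all sorted arrangements induce the same matrix $A^*$. Since an arrangement of maximal value is sorted, $A^*$ is the unique maximizer of $w$ on $\Ac(r,c)$. As $A'\neq A$ and $w(A')\geq w(A)$, we have $A\neq A^*$.

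Now fix an arrangement of value $w(A)$ that induces $A$. We claim that its value can be increased by exchanging a token with a blank. Suppose not. Then, by \eqref{eq:swap}, a token of mass $2i-1$ in column $j$ satisfies
\[ j\leq t_k(A)\ \text{ for all } k\geq i\qquad\text{and}\qquad j\geq t_k(A)\ \text{ for all } k<i. \]
Consider tokens of masses $2i-1<2i'-1$ in columns $j$ and $j'$. Since $i\leq m-1\leq s$, the blank of mass $2i$ exists, and we get $j\leq t_i(A)\leq j'$. The blanks are in increasing order among themselves as well. So the arrangement is sorted, which contradicts $A\neq A^*$.

Thus the value increases when some token of mass $2i-1$ in a column $j$ is exchanged with some blank in a column $l$. The new arrangement induces $A''=A-e_{ij}+e_{il}\in\Ac(r,c)$, and $w(A'')$ is at least its value. Hence $w(A'')>w(A)$. Finally, $a_{ij}>0$, and therefore $a_{ij}>a'_{ij}$.
\end{proof}

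The matrix $A^*$ in this proof is the one produced by the classical north-west corner rule for transportation problems, with the blanks treated as additional rows.

\begin{corollary}\label{cor:quotients}
If $s\geq m-1$, then $J^q$ has linear quotients.
\end{corollary}
\begin{proof}
List the generators $v_A=x^{q\one-A}$, for $A\in\Ac(q\one,q\one)$, by weakly decreasing weight $w(A)$. Suppose that $v_{A'}$ precedes $v_A$, and take $i$, $j$, $l$ and $A''$ from Lemma~\ref{lem:exchange}. Then $v_{A''}$ precedes $v_A$, and $j\neq l$. We have $v_{A''}/\gcd(v_{A''},v_A)=x_{ij}$, and this variable divides $v_{A'}/\gcd(v_{A'},v_A)$ because $a_{ij}>a'_{ij}$. So the colon ideal at $v_A$ is generated by variables.
\end{proof}

\subsection{Reduction to a module over the Segre ring}
Let $E$ and $F$ be vector spaces with bases $y_1,\dots,y_m$ and $z_1,\dots,z_n$. We identify $S$ with $\Sym(E\otimes F)$ through $x_{ij}=y_i\otimes z_j$, and consider the $S$-module
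\[ M_s:=\bigoplus_{d\geq0}\Sym^dE\otimes\Sym^{d+s}F, \]
on which $x_{ij}$ acts as multiplication by $y_iz_j$. It is graded by $\ZZ^m\times\ZZ^n$. When a single degree is used, the $d$th summand is placed in degree $d$.

\begin{proposition}\label{prop:reduction}
Let $b\in\NN^{m\times n}$. Then $\beta_{i,b}(J^q)=0$ for all $i$, unless $b=q\one-B$ for a matrix $B\in\NN^{m\times n}$ such that $r:=q\one-\row(B)$ and $c:=q\one-\col(B)$ are nonnegative. In that case $|b|=D+|r|$ and
\[ \beta_{i,b}(J^q)=\dim_\KK\widetilde H_{i-1}(\Delta(r,c);\KK)=\dim_\KK\Tor_i^S(M_s,\KK)_{(r,c)}. \]
The pairs $(r,c)$ that arise in this way are exactly those with
\begin{equation}\label{eq:box}
0\leq r\leq q\one,\qquad 0\leq c\leq q\one,\qquad |c|=|r|+s.
\end{equation}
\end{proposition}
\begin{proof}
All generators of $J^q$ divide $x^{q\one}$, so only the degrees $b=q\one-B$ with $B\geq0$ matter. By Lemma~\ref{lem:generators}, a $0/1$-matrix $\tau$ lies in $K^b(J^q)$ if and only if $B+\tau\leq A$ for some $A\in\Ac(q\one,q\one)$.

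This holds if and only if all row and column sums of $B+\tau$ are at most $q$. Necessity is clear. For sufficiency, suppose that some row sum is less than $q$. Then the sum of all entries is less than $qm\leq qn$, so some column sum is less than $q$ as well. We raise the entry in this row and this column by one, and repeat until all row sums equal $q$.

Hence $K^b(J^q)$ has no faces if $r$ or $c$ has a negative entry, and it equals $\Delta(r,c)$ otherwise. Now \eqref{eq:koszul} gives the first equality. Moreover, $|B|=qm-|r|=qn-|c|$. This shows that $|b|=D+|r|$ and that \eqref{eq:box} holds. Conversely, if $(r,c)$ satisfies \eqref{eq:box}, then $q\one-r$ and $q\one-c$ are nonnegative and have the same sum, so they are the row and column sums of some $B$.

The second equality is observed in \cite{RR}. Namely, in degree $(r,c)$, the term $\bigwedge^i(E\otimes F)\otimes M_s$ of the Koszul complex has a basis consisting of the elements
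\[ \Bigl(\bigwedge_{(g,h)\in\tau}x_{gh}\Bigr)\otimes y^{r-\row(\tau)}z^{c-\col(\tau)},\qquad \tau\in\Delta(r,c),\ |\tau|=i. \]
In these bases, the Koszul differential is the simplicial boundary map.
\end{proof}

The next proposition is an instance of the geometric method of Kempf, Lascoux and Weyman \cite[Chapters 5 and 6]{Weyman}. We give the short proof, since we need the statement over every field.

\begin{proposition}\label{prop:cohomology}
Assume that $s\leq m-1$. For all $d\geq0$ and $k\in\ZZ$, there is an isomorphism of $GL(E)\times GL(F)$-modules
\[ \Tor^S_{d-k}(M_s,\KK)_d\cong H^{k+s}\Bigl(\PP,\ {\textstyle\bigwedge^{d+s}}(\Rc\otimes F)\otimes\Oc(-s)\Bigr). \]
\end{proposition}
\begin{proof}
Since $n\geq2$, the assumption forces $m\geq2$. Put $t=d+s$. The surjection $E\otimes F\otimes\Oc\to F\otimes\Oc(1)$ has kernel $\Rc\otimes F$, and it splits locally. Therefore the degree $t$ strand of its Koszul complex is a right resolution of $\bigwedge^t(\Rc\otimes F)$. After twisting by $\Oc(-s)$, we obtain an exact sequence
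\[ 0\to{\textstyle\bigwedge^t}(\Rc\otimes F)\otimes\Oc(-s)\to\mathcal C^0\to\mathcal C^1\to\dots\to\mathcal C^t\to0, \]
where
\[ \mathcal C^j={\textstyle\bigwedge^{t-j}}(E\otimes F)\otimes\Sym^jF\otimes\Oc(j-s). \]
Since $j-s\geq-(m-1)$, the sheaves $\mathcal C^j$ have no higher cohomology. So the cohomology of $\bigwedge^t(\Rc\otimes F)\otimes\Oc(-s)$ is computed by the complex of global sections
\[ H^0(\PP,\mathcal C^j)={\textstyle\bigwedge^{t-j}}(E\otimes F)\otimes\Sym^{j-s}E\otimes\Sym^jF, \]
in which the terms with $j<s$ vanish. This is the degree $d$ strand of the Koszul complex of $M_s$. Its term with $j=k+s$ has homological degree $t-j=d-k$.
\end{proof}

\section{Algebraic invariants}\label{sect:inv}

\subsection{The Betti table}
If $s\geq m-1$, the Betti table of $J^q$ has a single row by Corollary~\ref{cor:quotients}, and its length will be given in Theorem~\ref{thm:pd}. We now treat the case $s\leq m-1$.

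For $0\leq k\leq m-1-s$, let $\Lambda_k$ be the set of partitions $\lambda=(\lambda_1,\dots,\lambda_{m-1})$ whose diagrams satisfy
\[ \bigl((k+1)^{k+s}\bigr)\ \subseteq\ \lambda\ \subseteq\ \bigl(n^{k+s},\,k^{m-1-k-s}\bigr). \]
Here the exponents indicate repeated parts. For $\lambda\in\Lambda_k$, put
\[ \mu(\lambda):=(\lambda_1-1,\dots,\lambda_{k+s}-1,\ k,\ \lambda_{k+s+1},\dots,\lambda_{m-1}). \]
This is a partition of $|\lambda|-s$ with at most $m$ parts.

\begin{theorem}\label{thm:table}
Assume that $s\leq m-1$. For integers $k$ and $d$, consider the condition
\begin{equation}\label{eq:shape}
\begin{gathered}
0\leq k\leq m-1-s\qquad\text{and}\\
k(k+s+1)\leq d\leq\min\{qm,\ (k+s)(n-1)+k(m-k-s)\}.
\end{gathered}
\end{equation}
\begin{enumerate}
\item[{\em(a)}] Over every field, $\beta_{d-k,D+d}(J^q)\neq0$ implies $0\leq k\leq m-1-s$.
\item[{\em(b)}] If $\chr\KK=0$, then $\beta_{d-k,D+d}(J^q)\neq0$ if and only if \eqref{eq:shape} holds. More precisely, let $0\leq k\leq m-1-s$, let $b$, $r$ and $c$ be as in Proposition~\ref{prop:reduction}, and let $d=|r|$. Then
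\[ \beta_{d-k,b}(J^q)=\sum_{\lambda\in\Lambda_k,\ |\lambda|=d+s}K_{\mu(\lambda),r}\,K_{\lambda',c}. \]
\item[{\em(c)}] Over every field, \eqref{eq:shape} implies $\beta_{d-k,D+d}(J^q)\neq0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Since $J^q$ is generated in degree $D$, we have $k\geq0$. By Propositions~\ref{prop:reduction} and \ref{prop:cohomology}, some sheaf on $\PP$ has nonzero cohomology in degree $k+s$. Hence $k+s\leq m-1$.

(b) By (a), we may assume that $0\leq k\leq m-1-s$. Cauchy's formula writes $\bigwedge^{d+s}(\Rc\otimes F)$ as the sum of the bundles $\Schur_\lambda\Rc\otimes\Schur_{\lambda'}F$, where $|\lambda|=d+s$, $\lambda$ has at most $m-1$ parts, and $\lambda_1\leq n$. We apply Bott's theorem with $a=-s$ and $j=k+s$. The resulting sequence is weakly decreasing exactly when the first $k+s$ parts of $\lambda$ are at least $k+1$ and the remaining parts are at most $k$, that is, when $\lambda\in\Lambda_k$. So Proposition~\ref{prop:cohomology} gives
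\begin{equation}\label{eq:RR}
\Tor^S_{d-k}(M_s,\KK)_d\cong\bigoplus_{\lambda\in\Lambda_k,\ |\lambda|=d+s}\Schur_{\mu(\lambda)}E\otimes\Schur_{\lambda'}F.
\end{equation}
(The equivariant syzygies of $M_s$ in characteristic zero were determined in \cite{RR}.) Taking the weight space $(r,c)$ and using Proposition~\ref{prop:reduction}, we obtain the stated formula.

It remains to decide when one of these numbers is nonzero. As $k+1\leq n$, the set $\Lambda_k$ is a nonempty interval in Young's lattice. So the sizes of its elements are all integers from $(k+1)(k+s)$ to $(k+s)n+k(m-1-k-s)$. Subtracting $s$, we see that \eqref{eq:RR} is nonzero if and only if
\[ k(k+s+1)\leq d\leq(k+s)(n-1)+k(m-k-s). \]
If $d>qm$, then no pair $(r,c)$ with $|r|=d$ satisfies \eqref{eq:box}. Suppose that $d\leq qm$. Choose $r\in\NN^m$ with $|r|=d$ and $c\in\NN^n$ with $|c|=d+s$ such that, in each of the two vectors, the entries differ by at most one. Since $d+s\leq qn$, this pair satisfies \eqref{eq:box}. Every partition of $d$ with at most $m$ parts dominates the decreasing rearrangement of $r$, and the analogous statement holds for $c$. Thus $(r,c)$ is a weight of every summand in \eqref{eq:RR}, and the assertion follows.

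(c) By the universal coefficient theorem,
\[ \dim_\KK\widetilde H_i(\Delta(r,c);\KK)\geq\dim_\QQ\widetilde H_i(\Delta(r,c);\QQ). \]
So the claim follows from (b) and Proposition~\ref{prop:reduction}.
\end{proof}

\subsection{The regularity}
Recall that $\kappa$ is the largest integer $k$ with $0\leq k\leq\max\{0,m-1-s\}$ and $k(k+s+1)\leq qm$.

\begin{theorem}\label{thm:reg}
Over every field,
\[ D+\kappa\leq\reg J_{m,n}^q\leq D+\max\{0,m-1-s\}. \]
If $\chr\KK=0$ or $q(n-m+1)\geq m-1$, then $\reg J_{m,n}^q=D+\kappa$.
\end{theorem}
\begin{proof}
If $s\geq m-1$, then $\kappa=0$, and $\reg J^q=D$ by Corollary~\ref{cor:quotients}. So let $s<m-1$. The upper bound is Theorem~\ref{thm:table}(a).

For $0\leq k\leq m-1-s$, the set $\Lambda_k$ is nonempty. Hence there is a $d$ satisfying \eqref{eq:shape} if and only if $k(k+s+1)\leq qm$. The lower bound now follows from Theorem~\ref{thm:table}(c), and equality in characteristic zero follows from Theorem~\ref{thm:table}(b).

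Finally, suppose that $q(n-m+1)=q+s\geq m-1$. Then $k=m-1-s$ satisfies $k(k+s+1)=km\leq qm$. Thus $\kappa=m-1-s$, and the two bounds coincide.
\end{proof}

\begin{example}
Let $\chr\KK=0$.
\begin{enumerate}
\item[(a)] For $(m,n,q)=(4,5,2)$ we have $s=2$, $D=32$ and $\kappa=1$. This recovers the value $\reg J_{4,5}^2=33$ computed in \cite{GS}.
\item[(b)] For square boards,
\[ \reg J_{m,m}^q=qm(m-1)+\min\Bigl\{m-1,\ \Bigl\lfloor\tfrac{\sqrt{1+4qm}-1}{2}\Bigr\rfloor\Bigr\}. \]
The last term reaches its final value $m-1$ exactly at $q=m-1$.
\item[(c)] The difference $\reg J^q-D$ need not be monotone in $q$. For $J_{10,11}$ and $q=1,\dots,9$, it takes the values $2,3,3,4,4,3,2,1,0$.
\end{enumerate}
\end{example}

\subsection{The projective dimension}

\begin{theorem}\label{thm:pd}
Let $p=\min\{q,n-1\}$.
\begin{enumerate}
\item[{\em(a)}] If $m<n$, then $\pdim J_{m,n}^q=pm$.
\item[{\em(b)}] If $m=n$, and if $\chr\KK=0$ or $q\geq m-1$, then $\pdim J_{m,n}^q=pm-k_0$, where $k_0$ is the least $k\in\NN$ with $k(2m-1-k)\geq pm$.
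\end{enumerate}
\end{theorem}
\begin{proof}
(a) We begin with the upper bound. Suppose that $\beta_i(J^q)\neq0$. By Proposition~\ref{prop:reduction}, $\widetilde H_{i-1}(\Delta(r,c);\KK)\neq0$ for some pair $(r,c)$ satisfying \eqref{eq:box}. Then $i\leq|r|\leq qm$, which is enough if $q\leq n-1$.

If $q\geq n$, then $s\geq n>m-1$. So the resolution is linear by Corollary~\ref{cor:quotients}, and $i=|r|$. Every face with $|r|$ elements has exactly $r_g$ elements in row $g$. If $r_g\geq n$ for some $g$, then all such faces contain the vertex $(g,1)$, and no nonzero linear combination of them is a cycle. Hence $r\leq(n-1)\one$, and $i\leq m(n-1)$.

For the lower bound, we distinguish two cases.

\noindent{\sf Case I.} $s\leq m-1$.\\
Here $q\leq s<n-1$, so $p=q$. Moreover, $s(n-1)=q(n-m)(n-1)\geq qm$. Thus $k=0$ and $d=qm$ satisfy \eqref{eq:shape}, and Theorem~\ref{thm:table}(c) applies.

\noindent{\sf Case II.} $s\geq m$.\\
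For $g\in[m]$, let $X_g\subseteq[n]$ consist of the residues modulo $n$ of the integers $(g-1)(p+1)+1,\dots,g(p+1)$. These sets have $p+1$ elements each, since $p+1\leq n$. We have
\[ m(p+1)\leq pm+s\leq qn. \]
So each column $j$ lies in at most $q$ of the sets $X_g$. Furthermore, we can choose $c\leq q\one$ with $|c|=pm+s$ such that $j$ lies in at most $c_j$ of them. The pair $(p\one,c)$ satisfies \eqref{eq:box}. The complex $\Delta(p\one,c)$ contains the join of the boundaries of the simplices $\{g\}\times X_g$, for $g\in[m]$. This join is a sphere of dimension $pm-1$, and $\Delta(p\one,c)$ has no faces of larger dimension. Hence $\widetilde H_{pm-1}(\Delta(p\one,c);\KK)\neq0$, and $\beta_{pm}(J^q)\neq0$.

(b) Now $s=0$. Put $f(k)=k(2m-1-k)$. This function is strictly increasing on $\{0,\dots,m-1\}$, with $f(m-1)=m(m-1)$. Condition \eqref{eq:shape} becomes
\[ 0\leq k\leq m-1,\qquad k(k+1)\leq d\leq\min\{pm,f(k)\}. \]
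Since $f(p)\geq pm$, we have $1\leq k_0\leq p$, and so $k_0(k_0+1)\leq pm$. Therefore $(k,d)=(k_0,pm)$ satisfies the condition, and $\pdim J^q\geq pm-k_0$ over every field.

Conversely, let $(k,d)$ satisfy the condition. If $k\geq k_0$, then $d-k\leq pm-k_0$. If $k<k_0$, we use that $f(k)-k=k(2m-2-k)$ is also increasing on $\{0,\dots,m-1\}$, and obtain
\[ d-k\leq f(k_0-1)-(k_0-1)\leq pm-k_0. \]
By Theorem~\ref{thm:table}(b), this settles the case of characteristic zero.

If $q\geq m-1$, then $p=k_0=m-1$ and $pm-k_0=(m-1)^2$. The module $M_0$ is the quotient of $S$ by the $2$-minors of the matrix $(x_{ij})$. Over every field, it is Cohen-Macaulay of codimension $(m-1)^2$, see \cite{HE}. So $\Tor_i^S(M_0,\KK)=0$ for $i>(m-1)^2$, and Proposition~\ref{prop:reduction} gives the upper bound.
\end{proof}

In particular, for $m<n$, the Auslander-Buchsbaum formula yields
\[ \depth S/J_{m,n}^q=m\cdot\max\{n-q,1\}-1. \]

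\section{From linear resolutions to linear quotients}\label{sect:linear}
We can now answer the question from \cite{GS}.

\begin{theorem}\label{thm:linear}
For every $q\geq 1$, the following conditions are equivalent:
\begin{enumerate}
\item[{\em(a)}] $J_{m,n}^q$ has linear quotients.
\item[{\em(b)}] $J_{m,n}^q$ has a linear resolution.
\item[{\em(c)}] $\beta_{i,D+i+1}(J_{m,n}^q)=0$ for all $i\leq m-1$.
\item[{\em(d)}] $q(n-m)\geq m-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $J^q$ is generated in degree $D$, we have ``(a)$\Rightarrow$(b)$\Rightarrow$(c)''.

``(c)$\Rightarrow$(d)'': Suppose that $s\leq m-2$. Then $k=1$ and $d=s+2$ satisfy \eqref{eq:shape}. Indeed, $s+2\leq m\leq qm$, and
\[ (s+1)(n-1)+(m-1-s)\geq(s+1)+1. \]
By Theorem~\ref{thm:table}(c), $\beta_{s+1,D+s+2}(J^q)\neq0$. As $s+1\leq m-1$, this contradicts (c).

``(d)$\Rightarrow$(a)'': This is Corollary~\ref{cor:quotients}.
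\end{proof}

\begin{corollary}
Let $2\leq m\leq n$.
\begin{enumerate}
\item[{\em(a)}] All powers of $J_{m,n}$ have linear quotients if and only if $n\geq2m-1$.
\item[{\em(b)}] If $m<n$, then $J_{m,n}^q$ has linear quotients exactly for $q\geq\lceil(m-1)/(n-m)\rceil$.
\item[{\em(c)}] No power of $J_{m,m}$ has a linear resolution.
\end{enumerate}
\end{corollary}

\begin{remark}
\begin{enumerate}
\item[(a)] For $q=1$, Lemma~\ref{lem:exchange} says that listing the facets of $\Delta_{m,n}$ by decreasing weight gives a shelling whenever $n\geq2m-1$. The shellability in this range is due to Ziegler \cite{Ziegler}. Connectivity and shellability of multiple chessboard complexes are studied in \cite{JVZ}. In view of Proposition~\ref{prop:reduction}, connectivity bounds for these complexes give another approach to condition (b) of Theorem~\ref{thm:linear}, but they do not yield linear quotients.
\item[(b)] For $q\geq2$, it is shown in \cite{GS} that the symbolic power $J_{m,n}^{(q)}$ has regularity $D$ if $m<n$, and $D+1$ if $m=n$. Comparing with Theorems~\ref{thm:reg} and \ref{thm:linear}, we find that $\reg J_{m,n}^{(q)}\leq\reg J_{m,n}^q$ in all cases. For $m<n$, equality holds if and only if $q(n-m)\geq m-1$. For $m=n$ and $q\geq m-1$, the difference is $m-2$.
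\end{enumerate}
\end{remark}

\section{Open problems}\label{sect:problems}

\subsection{Positive characteristic}
The assumption on the field in Theorem~\ref{thm:reg} cannot simply be dropped. Indeed, $\widetilde H_2(\Delta_{5,5};\ZZ)\cong\ZZ/3\ZZ$, see \cite{SW}. By Proposition~\ref{prop:reduction}, $\beta_{3,25}(J_{5,5})\neq0$ in characteristic $3$, so the regularity is at least $22$ there. In characteristic zero it equals $21$.

\begin{problem}
Determine $\reg J_{m,n}^q$ in positive characteristic when $q(n-m+1)<m-1$, and $\pdim J_{m,m}^q$ in positive characteristic when $q<m-1$.
\end{problem}

\subsection{Boards with forbidden squares}
In the proof of Lemma~\ref{lem:exchange}, any token may be moved to any column. This is no longer possible if some squares of the board are removed.

\begin{problem}
Let $\Gamma$ be a bipartite graph all of whose maximal matchings have the same size. Which powers of the cover ideal of the line graph of $\Gamma$ have linear quotients?
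\end{problem}

Theorem~\ref{thm:linear} is the answer for complete bipartite graphs.

\end{document}
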